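\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\van}{van}
\DeclareMathOperator{\SSupp}{SS}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\vG}{{}^{\vee}G}
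\newcommand{\vL}{{}^{\vee}L}
\newcommand{\vQ}{{}^{\vee}Q}
\newcommand{\vtheta}{{{}^{\vee}\theta}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title[The support equality and its range]
{The Support Equality for General Langlands Parameters
and Its Exact Range for Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that a real Arthur packet is the support of the two-step
Jordan induction of a unipotent packet. We prove a support equality for
the micro-packet of an arbitrary Langlands parameter and an arbitrary
real or $\theta$-stable parabolic, under one linear-algebra condition on
a conormal vector. For Arthur parameters the condition is automatic for
real parabolics. For $\theta$-stable parabolics it defines a range larger
than the weakly fair range. For unitary, symplectic and special orthogonal
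groups in good parity, with a discreteness assumption in the even
orthogonal case, we show that the equality fails everywhere outside this
range.
\end{abstract}

\maketitle

\section{Introduction}

Fix an extended group $G^\Gamma$ and a corresponding $E$-group
$\vG^\Gamma$ with second invariant $z$. Let $Q=LU\subset G$ be a real or
$\theta$-stable parabolic, and give $L^\Gamma\subset G^\Gamma$ and
$\vL^\Gamma\subset\vG^\Gamma$ the compatible structures of
\cite[Sections~2.6 and~4]{AIMV26}. The non-identity component of
$\vL^\Gamma$ normalizes $\vQ$ if $Q$ is real, and sends $\vQ$ to its
opposite if $Q$ is $\theta$-stable. Let
\[
 R=R_{\fq}^{\fg}\colon
 K\Pi^{zz(\rho_{\fu})}(L^\Gamma)\longrightarrow K\Pi^z(G^\Gamma)
\]
be real parabolic or cohomological induction. It is an Euler
characteristic, defined at every infinitesimal character. Write
$[R\sigma:\pi]$ for the coefficient of an irreducible $\pi$ in $R\sigma$.
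For a set $\Pi$ of irreducibles, $[R\Pi]$ is the set of $\pi$ with
$[R\sigma:\pi]\ne0$ for some $\sigma\in\Pi$.

Adams--Barbasch--Vogan \cite{ABV92} attach to every Langlands parameter
$\varphi$ a micro-component group $A_\varphi$ and representations
$\chi_\varphi(\pi)$ of it. The micro-packet is
$\Pi_\varphi=\{\pi:\chi_\varphi(\pi)\ne0\}$; we omit the superscript
``mic''. For an Arthur parameter $\psi$ one puts
$\Pi_\psi=\Pi_{\varphi_\psi}$. If $\psi_2$ is the unipotent part in a
Jordan decomposition of $\psi$, then
\begin{equation}\label{eq:yang}
 \Pi_\psi=\bigl[R_{\fq_1}^{\fg}R_{\fq_2}^{\mathfrak m_1}\Pi_{\psi_2}\bigr].
\end{equation}
Adams--Ionov--Mason-Brown--Vogan \cite{AIMV26} proved the inclusion
$\subseteq$, together with identities of virtual characters, and Yang
\cite[Theorem~1.1]{Y26} proved the equality. For classical groups, related
results go back to M{\oe}glin--Renard \cite{MR19,MR20}. The arguments of
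\cite{AIMV26,Y26} use the three-parabolics theorem, which requires an
Arthur $SL_2$ and a weakly fair parabolic. We remove both requirements.

Let $\varphi_L$ be any Langlands parameter for $\vL^\Gamma$, and let
$\varphi$ be its composite with the inclusion into $\vG^\Gamma$. Write
$W_\RR=\CC^\times\sqcup\mathbf j\CC^\times$ and
$\varphi(c)=c^\lambda\bar c^{\mu}$ for $c\in\CC^\times$. Put
\[
 y=\exp(\pi\sqrt{-1}\lambda)\varphi(\mathbf j),\qquad
 H=Z_{\vG}(y^2)^\circ,\qquad \vtheta=\Ad(y)|_H.
\]
Then $\fh$ is the sum of the integral eigenspaces of $\ad\lambda$, and
$\vtheta\lambda=\mu$. Let $\fp$, $\fn$, $\bar\fn\subset\fh$ be the sums of
the nonnegative, positive and negative eigenspaces. Intersecting with
$\vL$, with the unipotent radical of $\vQ$ and with its opposite gives
subgroups $H_0,U_+,U_-$ of $H$. Call $(\varphi_L,Q)$ \emph{transverse} if
some $\xi\in(\fn\cap\fh_0)^{-\vtheta}$ satisfies
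\begin{equation}\label{eq:T}
 \begin{aligned}
 {}[\xi,\fp\cap\fu_-]&=\fn\cap\fu_-
   &&\text{when $Q$ is $\theta$-stable},\\
 [\xi,(\fp\cap\fu_\pm)^{\vtheta}]&=(\fn\cap\fu_\pm)^{-\vtheta}
   \ \text{ for both signs}&&\text{when $Q$ is real}.
 \end{aligned}
\end{equation}
For $\theta$-stable $Q$, let $\ft$ be the image of $\fu_+\cap\vtheta\fp$
in $\fh/\fp$, and let $\varepsilon$ be the determinant character on $\ft$.
For real $Q$, put $\varepsilon=1$.

\begin{theorem}\label{thm:main}
Let $\varphi_L$ be an arbitrary Langlands parameter, and suppose that
$(\varphi_L,Q)$ is transverse. Then
\begin{equation}\label{eq:main}
 \Pi_\varphi=[R\Pi_{\varphi_L}].
\end{equation}
More precisely, inclusion of stabilizers gives a homomorphism
$A_{\varphi_L}\to A_\varphi$, and for every irreducible $\pi$,
\begin{equation}\label{eq:mult}
 \chi_\varphi(\pi)|_{A_{\varphi_L}}\otimes\varepsilon
 \simeq\bigoplus_{\sigma\in\Pi_{\varphi_L}}
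 \chi_{\varphi_L}(\sigma)^{\oplus|[R\sigma:\pi]|}.
\end{equation}
The same holds for a composite of transverse inductions, with the product
of the characters $\varepsilon$.
\end{theorem}

Suppose now that $\varphi_L=\varphi_{\psi_L}$, and let $e$ and $h$ be the
nilpositive and neutral elements of the Arthur $\mathfrak{sl}_2$. Call a
$\theta$-stable $Q$ \emph{mediocre} for $\psi_L$ if
\begin{equation}\label{eq:mediocre}
 \ad\lambda\text{ has no negative eigenvalue on }
 \fu_+^e=\{Y\in\fu_+:[e,Y]=0\}.
\end{equation}
For characters of Levi subgroups of $U(p,q)$ this is the mediocre range of
Trapa \cite{Tr01}, from whom we take the name. Write
$\lambda=\frac12h+\zeta$. Since $h\ge0$ on $\fu_+^e$, the weakly fair
condition $\zeta\ge0$ on $\fu_+$ implies \eqref{eq:mediocre}.

\begin{corollary}\label{cor:arthur}
Let $\psi_L$ satisfy the definition of an Arthur parameter, except
possibly for boundedness. Theorem~\ref{thm:main} applies to
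$\varphi_{\psi_L}$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q$ is $\theta$-stable and mediocre;
\item $Q$ is real, and no joint eigenvector of $\lambda$ and $\mu$ in
$(\fu_+\oplus\fu_-)^e$ has both eigenvalues negative.
\end{enumerate}
The eigenvalue condition in \textup{(ii)} is automatic when $\psi_L$ is
bounded.
\end{corollary}

In particular, \eqref{eq:yang} is a special case of
Theorem~\ref{thm:main}. For characters of Levi subgroups of unitary groups,
the support equality in (i) also follows from \cite{MR19,Tr01}; see
\cite{Hu24}. Our second theorem shows that for classical groups the range
in (i) is exact.

Let $G^\Gamma$ be the inner class of $U(n)$, $Sp(2n,\RR)$ or $SO(p,q)$,
let $z=1$, and let $V$ be the standard representation of $\vG$. Recall
that $\psi$ has \emph{good parity} if all eigenvalues of $\lambda$ on $V$
lie in $\frac{n-1}2+\ZZ$, in $\ZZ$, or in $\frac12+\ZZ$, according as
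$\vG$ is $GL_n$, orthogonal, or symplectic.

\begin{theorem}\label{thm:range}
Let $G^\Gamma$ be one of these classical inner classes, let $Q$ be
$\theta$-stable, and let $\psi_L$ be an Arthur parameter whose image $\psi$
has good parity. If $G$ is even orthogonal, assume also that
$Z_{\vL}(\psi_L)$ is finite. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Pi_\psi=[R\Pi_{\psi_L}]$;
\item $\Pi_\psi\supseteq[R\Pi_{\psi_L}]$;
\item $Q$ is mediocre for $\psi_L$.
\end{enumerate}
\end{theorem}

As always, packets run over all strong real forms. The extra assumption
for even orthogonal groups cannot be omitted; see
Section~\ref{sec:examples}. We do not know whether Theorem~\ref{thm:range}
holds for discrete $\psi_L$ in exceptional groups, and we claim no
converse for parameters that are not of Arthur type.

The proofs start from the fact that $R$ is transpose to integration along
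$U_+$-orbits on a flag variety. We show that this functor preserves
microstalks, up to a shift and the twist $\varepsilon$. The difficulty is
that the orbits are not compact. Lemma~\ref{lem:boundary} excludes
contributions from their boundary, and it takes the place of the
three-parabolics theorem. For the converse we encode the induced stable
character in a polynomial. Endoscopic traces factor this polynomial, and
a degree estimate reduces the question to at most three irreducible
summands of $\psi$.

\section{Induction on the ABV space}

Results of \cite{AIMV26} are numbered as they are cited in \cite{Y26}.

\subsection{The flag-variety model}

Put $K=H^{\vtheta}$ and $K_0=K\cap H_0$. Let $P\subset H$ be the parabolic
with Lie algebra $\fp$, and put
\[
 X=H/P,\qquad x=1P,\qquad X_0=H_0x,\qquad S=Kx,\qquad S_0=K_0x.
\]
The component of the ABV space containing $\varphi$ is $\vG\times^KX$, and
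the one containing $\varphi_L$ is $\vL\times^{K_0}X_0$
\cite[Propositions~6.24 and~7.14]{ABV92}; see also
\cite[Lemma~2.2]{Y26}. Complexes on $X$ and $X_0$ will be equivariant for
the algebraic covers of $K$ and $K_0$, which we suppress from the notation.
Let $\cP_\pi$ and $\cP_\sigma$ be the simple perverse sheaves attached to
irreducibles $\pi$ and $\sigma$. We put $\cP_\pi=0$ if $\pi$ belongs to
another component.

The cocharacter $\kappa=(2\rho_\fu)^\vee$ is central in $H_0$ and has
positive weights on $\fu_+$. It is fixed by $\vtheta$ if $Q$ is real, and
inverted by $\vtheta$ if $Q$ is $\theta$-stable. The attracting set of
$X_0$ is $X_+=H_0U_+x$. The map
\[
 r\colon X_+\to X_0,\qquad r(x')=\lim_{t\to0}\kappa(t)x',
\]
has the $U_+$-orbits as its fibers. Define
\[
 J\cG=r_!(\cG|_{X_+}).
\]

\subsection{The transpose of induction}

Let $\lambda_g=\lambda+2N\,d\kappa$ with $N\gg0$, and let $\sigma^N$ be the
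twist of $\sigma$ by the $2N$-th power of the character $2\rho_\fu$. For
$\theta$-stable $Q$ this twist changes none of $y$, $X_0$, $\cP_\sigma$,
and it replaces $P$ by $P_g=(P\cap H_0)U_+$. We use three known facts.
None of them involves an Arthur parameter. Transposes refer to the Vogan
pairing, which is diagonal with entries $\pm1$ in the irreducible bases
\cite[Theorem~15.12]{ABV92}, and are taken up to a sign on each strong
real form.
\begin{enumerate}[label=(D\arabic*)]
\item If $Q$ is real, or if $Q$ is $\theta$-stable and the infinitesimal
character is in the good range, then $R$ is transpose to restriction to
$X_0$ \cite[Theorem~4.2.3]{AIMV26}. This expresses the compatibility of
induction with standard modules; compare \cite[Proposition~26.4]{ABV92}.
\item Coherent continuation $T$ from $\lambda_g$ to $\lambda$ is transpose
to $(q_g)_!q^*$, where
$H/P_g\xleftarrow{q_g}H/(P_g\cap P)\xrightarrow{q}X$
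\cite[Theorem~3.6.3]{AIMV26}, \cite[Proposition~2.3]{Y26}. The
continuation is relative to the Levi subgroup of $L$ whose coroots vanish
on $\operatorname{Re}\lambda_g$.
\item $TR\sigma^N=R\sigma$, because induction produces coherent families
\cite[Propositions~2.10.2 and~2.10.4]{AIMV26}; compare
\cite[Lemma~5.5]{Y26}.
\end{enumerate}

\begin{proposition}\label{prop:dual}
At every infinitesimal character, $R$ is transpose to $J$. In particular,
for $\sigma$ attached to $X_0$,
\[
 [R\sigma:\pi]=\pm[J\cP_\pi:\cP_\sigma],
\]
where the right side is a coefficient in the Grothendieck group.
\end{proposition}

\begin{proof}
Let $Q$ be $\theta$-stable. By (D1)--(D3), $R$ is transpose to
$\cG\mapsto((q_g)_!q^*\cG)|_{X_0}$. Since $P_g\cap P=H_0U_+\cap P$, the
map $q$ identifies $q_g^{-1}(X_0)$ with $X_+$, and $q_g$ becomes $r$. Base
change gives the assertion.

Let $Q$ be real. A Grothendieck class on $X_0$ is determined by its stalks
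as virtual representations of the stabilizers. For $x'\in X_0$, the circle
$\kappa(S^1)\subset K$ commutes with the stabilizer of $x'$ in $K_0$ and
has no fixed point on $U_+x'\setminus\{x'\}$. The compactly supported
cohomology of $\cG$ on this set is therefore zero as a virtual
representation. Hence $J\cG$ and $\cG|_{X_0}$ have the same class, and
(D1) applies.
\end{proof}

\section{Microlocal preliminaries}

\subsection{Morse complexes}

Fix a nondegenerate symmetric form $B$ on $\fh$ that is invariant under
$H$ and $\vtheta$. It identifies $T^*_{gx}X$ with $\Ad(g)\fn$. The singular
support of a $K$-equivariant complex consists of covectors in
$\fh^{-\vtheta}$. Put $\Lambda=T^*_SX$ and $\Lambda_0=T^*_{S_0}X_0$. Their
fibers at $x$ are $\fn^{-\vtheta}$ and $(\fn\cap\fh_0)^{-\vtheta}$. We
regard $T^*X_0$ as a component of the $\kappa$-fixed locus in $T^*X$, so
that $\Lambda_0\subset\Lambda$.

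A covector in $\Lambda$ is \emph{generic} if it lies in the $K$-stable
dense open set of regular covectors used to define $A_\varphi$
\cite[Lemma~24.3 and Definition~24.7]{ABV92}. An Arthur covector $e$ is
generic, since its orbit is open \cite[Proposition~22.9]{ABV92}. Let
$(x,\xi)$ be generic and let $C$ be a compact subgroup of its stabilizer.
Choose a small $C$-stable normal slice $N$ to $S$ at $x$, and a
$C$-invariant holomorphic function $f$ on $N$ with $f(x)=0$ and
$df_x=\xi|_N$. Put
\begin{equation}\label{eq:morse}
 \Phi_\xi(\cG)=R\Gamma(N,f^{-1}(\delta);\cG)=\van_f(\cG|_N)_x,
 \qquad 0<\delta\ll1.
\end{equation}
Here $\van_f$ denotes vanishing cycles, normalized by this equality. As a
graded representation of $C$, the cohomology is independent of the
choices. On perverse sheaves $\Phi_\xi$ is exact and concentrated in degree
$-\dim S$, and its value on $\cP_\pi$ is $\chi_\varphi(\pi)$
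\cite[Theorem~24.8 and Definition~24.11]{ABV92}. Perverse d\'evissage
\cite[Lemma~3.2]{Y26} then gives
\begin{equation}\label{eq:devissage}
 H^{k-\dim S}\Phi_\xi(\cG)\simeq
 \bigoplus_\pi\chi_\varphi(\pi)^{\oplus[{}^p\mathcal H^k\cG:\cP_\pi]}.
\end{equation}
We use the same notation on $X_0$.

We shall also need the local product structure. Let $\mathfrak b$ be a
$C$-stable complement to $\fk\cap\fp$ in $\fk$. The map
\begin{equation}\label{eq:product}
 \mathfrak b\times N\to X,\qquad (b,n)\mapsto\exp(b)n,
\end{equation}
is a $C$-equivariant local isomorphism, and it pulls $\cG$ back to
$\CC\boxtimes\cG|_N$.

\subsection{Two cited theorems}

Besides standard properties of singular support from \cite{KS90}, we use
the following results.
\begin{enumerate}[label=(M\arabic*)]
\item Let $g$ be a regular function on a smooth variety $M$, let $\Gamma$
be a smooth closed subvariety of $\{g\ne0\}$, and let $\CC_\Gamma$ be the
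constant sheaf extended by zero to $M$. Every point of $\SSupp(\CC_\Gamma)$
is a limit of points of $T^*_\Gamma M+c\,d\log g$ with $c\to0$. This is
Ginzburg's theorem \cite[Theorem~3.2]{Gi86} combined with Verdier duality;
see also \cite{SV96}.
\item For a $\CC^\times$-equivariant complex on a linear representation of
$\CC^\times$, hyperbolic localization commutes with the vanishing cycles
of an invariant function. Hyperbolic localization means restriction to the
attracting subspace, followed by $!$-pushforward to the fixed subspace.
This consequence of Braden's theorem \cite{Br03} is due to Richarz
\cite{Ri19}; see \cite{De22} for the analytic topology.
\end{enumerate}

\section{Transition of microstalks}

This section uses only the data $(H,\vtheta,\lambda,\kappa)$ and condition
\eqref{eq:T}. For $\xi$ satisfying \eqref{eq:T}, write
$T_-\oplus T_0\oplus T_+$ for the decomposition of $T_{(x,\xi)}(T^*X)$ by
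the sign of the $\kappa$-weights. The symplectic form puts $T_+$ and $T_-$
in duality.

\begin{lemma}\label{lem:generic}
The set $K\Lambda_0$ is dense in $\Lambda$. If $Q$ is $\theta$-stable,
then $T_{(x,\xi)}\Lambda=T_{(x,\xi)}\Lambda_0\oplus E$, where
$E\subset T_-\oplus T_+$ and $E\cap T_+=0$.
\end{lemma}

\begin{proof}
For real $Q$, condition \eqref{eq:T} says that the action map
$(K\cap P)\times(\fn\cap\fh_0)^{-\vtheta}\to\fn^{-\vtheta}$ is a submersion
at $(1,\xi)$. This gives density.

For $\theta$-stable $Q$, consider the exact sequence
\[
 0\to\fn\cap\fu_-\to T_-\to\fu_-/(\fp\cap\fu_-)\to0.
\]
It shows that \eqref{eq:T} is equivalent to surjectivity of the
infinitesimal action $\fu_-\to T_-$. Therefore
\[
 E=\{(Y+\vtheta Y)\cdot(x,\xi):Y\in\fu_-\}\subset T_-\oplus T_+
\]
projects onto $T_-$. It is tangent to the $K$-orbit of $(x,\xi)$, hence to
$\Lambda$. Since $\dim\Lambda=\dim\Lambda_0+\dim T_-$, the projection
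$E\to T_-$ is bijective and $T\Lambda=T\Lambda_0\oplus E$. Thus
$K\times\Lambda_0\to\Lambda$ is a submersion at $(1,(x,\xi))$.
\end{proof}

Condition \eqref{eq:T} is Zariski open in $\xi$. By the lemma, we may and
do assume that $\xi$ is generic in both $\Lambda_0$ and $\Lambda$.

Let $\Gamma\subset X\times X_0$ be the graph of $r$. In the next proof the
attracting Lagrangian is deformed in twisted cotangent bundles, as in the
construction of stable envelopes \cite{MO19}.

\begin{lemma}\label{lem:boundary}
Assume that $[\xi,\fp\cap\fu_-]=\fn\cap\fu_-$. If $\SSupp(\CC_\Gamma)$
contains the covector $(-\xi,\xi)$ at a point $(x',x)$, then $x'=x$.
\end{lemma}

\begin{proof}
Embed $X$ equivariantly in the projective space of an irreducible
$H$-module. Let $\omega$ be the element of the center of the Levi algebra
$\fh^\lambda$ such that $\fp$ acts on the line $x$ by $B(\omega,\cdot)$.
Let $\mathrm{pr}$ be the projection onto the $\kappa$-weight space
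containing this line. Vectors lying over $\overline{X_+}$ have no
components of smaller weight.

Choose nonvanishing regular sections $v$ and $v_0$ of the tautological
bundles near $x'\in X$ and $x\in X_0$. Near $(x',x)$, the equation
$\mathrm{pr}\,v=g\,v_0$ defines a regular function $g$ on
$\overline\Gamma$, which we extend to $X\times X_0$. At a point
$(x_1,x_2)\in\overline\Gamma$ we have $g\ne0$ exactly when
$\kappa(t)x_1\to x_2$. So $\Gamma=\overline\Gamma\cap\{g\ne0\}$ locally.

For $Y\in\fh$, let $\partial_Y$ be the corresponding vector field on $X$.
The equation $Yv=\partial_Yv+B(a,Y)v$ defines a regular $\fh$-valued
function $a$ near $x'$, and $a(bx)\in\Ad(b)(\omega+\fn)$ for $b\in H$. If
$Y\in\fu_+$, then $\partial_Y$ is tangent to $\Gamma$ and
$\mathrm{pr}\,Yv=0$ on $X_+$. Hence
\[
 \partial_Y\log g=-B(a,Y)\qquad\text{on }\Gamma.
\]
If $(Z,Z_0)\in T^*_\Gamma(X\times X_0)+c\,d\log g$, it follows that
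$Z+ca\in\fu_+^\perp=\fh_0\oplus\fu_+$. Since $a$ is bounded near $x'$,
(M1) gives sequences $c_k\to0$, $x_k=b_kx\in X_+$ and $Z_k$ with
\begin{equation}\label{eq:sequence}
 Z_k\in(\fh_0\oplus\fu_+)\cap\Ad(b_k)(c_k\omega+\fn),\qquad
 x_k\to x',\quad r(x_k)\to x,\quad Z_k\to-\xi.
\end{equation}
The first condition is preserved by $H_0$. Acting by elements of $H_0$
that tend to $1$, we arrange that $r(x_k)=x$. We may then take
$b_k=\exp Y_k$ with $Y_k\in\fu_+\cap\bar\fn$.

Suppose that $x'\ne x$. Then $\|Y_k\|\ge\eta>0$ for large $k$. Act by
$\kappa(t_k)$, with $0<t_k\le1$, to make $\|Y_k\|=\eta$. These operators
fix $\xi$ and are uniformly bounded on $\fh_0\oplus\fu_+$, so still
$Z_k\to-\xi$. A limit point $Y\ne0$ of the $Y_k$ now satisfies
$\Ad(\exp(-Y))\xi\in\fn$. Let $Y'$ be the nonzero component of $Y$ of
lowest $\kappa$-weight. Since $\fn$ is $\kappa$-graded, $[Y',\xi]\in\fn$.
Therefore $Y'$ is orthogonal to $[\xi,\fp\cap\fu_-]=\fn\cap\fu_-$. But $B$
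puts this space in duality with $\fu_+\cap\bar\fn$, a contradiction.
\end{proof}

Let $C$ be a maximal compact subgroup of the stabilizer of $(x,\xi)$ in
$K_0$. It meets every component of that stabilizer.

\begin{proposition}\label{prop:micro}
There is an integer $d$ such that, for every $K$-equivariant complex $\cG$
on $X$,
\[
 H^*\Phi_\xi(J\cG)\simeq H^{*-d}\Phi_\xi(\cG)\otimes\varepsilon
\]
as graded representations of $C$.
\end{proposition}

\begin{proof}
Suppose first that $Q$ is $\theta$-stable. Choose a slice $N_0\subset X_0$
and a function $f$ as in \eqref{eq:morse}. Let $p\colon X\times X_0\to X$
be the projection and put $\cH=p^*\cG\otimes\CC_\Gamma$. Then $J\cG$ is the
direct image of $\cH$ on $X_0$. Since $X$ is projective,
\begin{equation}\label{eq:proper}
 \Phi_\xi(J\cG)=R\Gamma\bigl(X\times\{x\},\van_f(\cH|_{X\times N_0})\bigr).
\end{equation}

Let $(x',x)$ lie in the support of these vanishing cycles. Then
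$(0,\xi|_{N_0})\in\SSupp(\cH|_{X\times N_0})$ at that point
\cite[Section~8.6]{KS90}. The submanifold $X\times N_0$ is transverse to
the $K_0$-orbits, so this covector is the restriction of some
$(0,\xi')\in\SSupp(\cH)$ \cite[Proposition~5.4.13]{KS90}. By equivariance
$\xi'$ vanishes on $T_xS_0$. Hence $\xi'=\xi$.

The group $H_0U_+$ preserves $\Gamma$, with $U_+$ acting trivially on
$X_0$. So every $(Z,Z_0)\in\SSupp(\CC_\Gamma)$ has $Z+Z_0\in\fu_+$. The
covectors in $\SSupp(p^*\cG)$ have the form $(Z,0)$ with
$Z\in\fh^{-\vtheta}$. Since $\vtheta\fu_+=\fu_-$,
\begin{equation}\label{eq:zero}
 \fu_+\cap\fh^{-\vtheta}=0.
\end{equation}
Thus the tensor product is noncharacteristic, and
$\SSupp(\cH)\subset\SSupp(p^*\cG)+\SSupp(\CC_\Gamma)$
\cite[Proposition~5.4.14]{KS90}. We obtain $(Z,\xi)\in\SSupp(\CC_\Gamma)$
at $(x',x)$ with $Z\in\fh^{-\vtheta}$. By \eqref{eq:zero}, $Z=-\xi$, and
Lemma~\ref{lem:boundary} gives $x'=x$. Since $\Gamma$ is closed near
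$(x,x)$, formula \eqref{eq:proper} becomes
\begin{equation}\label{eq:local}
 \Phi_\xi(J\cG)=\van_{f\circ r}(\cG|_D)_x,\qquad D=r^{-1}(N_0).
\end{equation}

Let $\cL\subset T^*X$ be the Lagrangian of covectors over $D$ that restrict
to $d(f\circ r)$. Define $\cL_0\subset T^*X_0$ in the same way from $N_0$
and $f$. The Lagrangian $\cL$ is $\kappa$-stable and contains $(x,\xi)$.
The weights on $T_xD$ and on the conormal space of $D$ at $x$ are
nonnegative. Hence $T\cL=T\cL_0\oplus T_+$ at $(x,\xi)$. Since $N_0$ is a
normal slice, $T\cL_0\cap T\Lambda_0=0$. By Lemma~\ref{lem:generic}, $\cL$
and $\Lambda$ meet transversely at $(x,\xi)$. Equivalently, $D$ is
transverse to $S$, and $f\circ r$ has a nondegenerate critical point at
$x$ on $S\cap D$. Moreover
\[
 T_x(S\cap D)=\{(Y+\vtheta Y)x:Y\in\fu_+,\ \vtheta Y\in\fp\}=\ft.
\]

Choose a $C$-stable normal slice $N$ to $S$ inside $D$. By
\eqref{eq:product}, $\cG|_D$ is pulled back from $N$ along a submersion
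$D\to N$ with central fiber $S\cap D$. The equivariant Morse lemma with
parameters gives coordinates $D\simeq\ft\times N$ in which
$f\circ r=q+f'$. Here $q$ is a nondegenerate invariant quadratic form on
$\ft$, and $f'$ is an invariant function on $N$ with $df'_x=\xi|_N$. The
vanishing cohomology of $q$ is a line in degree $\dim\ft$, on which $O(q)$
acts by the determinant. The Thom--Sebastiani theorem and \eqref{eq:local}
prove the assertion with $d=\dim\ft$.

Now suppose that $Q$ is real. Then $C$ contains $\kappa(S^1)$. The
complexification of $C$ acts through a Levi factor of $P$, and so acts
linearly on a big cell around $x$. Take $N$ to be a $C$-stable linear
complement to $T_xS$ in that cell, and take $f=\xi|_N$. The fixed subspace
$N^\kappa$ is a normal slice to $S_0$. The map \eqref{eq:product} is
$\kappa$-equivariant. Hence, near $x$, the complex $(J\cG)|_{N^\kappa}$ is
the hyperbolic localization of $\cG|_N$, shifted by
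$d=2\dim(\mathfrak b\cap\fu_+)$. Since $\xi$ is regular,
$\van_f(\cG|_N)$ vanishes on a punctured neighborhood of $x$. By
equivariance it vanishes on the whole punctured attracting set of $x$. Its
hyperbolic localization therefore has stalk $\Phi_\xi(\cG)$ at $x$, and
(M2) completes the proof.
\end{proof}

\section{Proof of the general support equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The covector $\xi$ is generic for both parameters, so inclusion of its
stabilizers defines $A_{\varphi_L}\to A_\varphi$. By
Proposition~\ref{prop:micro}, $\Phi_\xi(J\cP_\pi)$ has cohomology in at
most one degree, where it is $\chi_\varphi(\pi)\otimes\varepsilon$. Apply
\eqref{eq:devissage} on $X_0$. It shows that the sheaves $\cP_\sigma$ with
$\sigma\in\Pi_{\varphi_L}$ occur in only one perverse cohomology sheaf of
$J\cP_\pi$. Their multiplicities there are consequently
$|[J\cP_\pi:\cP_\sigma]|$, which equals $|[R\sigma:\pi]|$ by
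Proposition~\ref{prop:dual}. This proves \eqref{eq:mult}. Its left side is
nonzero exactly for $\pi\in\Pi_\varphi$, and its right side exactly for
$\pi\in[R\Pi_{\varphi_L}]$. This proves \eqref{eq:main}.

A composite of inductions is transpose to the composite of the functors
$J$. Applying Proposition~\ref{prop:micro} at each step gives the same
concentration in one degree, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arthur}]
Take $\xi=e$. It has eigenvalue $1$ under both $\lambda$ and $\mu$, and
$\vtheta e=-e$. The form $B$ puts $\fu_\mp/[e,\fu_\mp]$ in duality with
$\fu_\pm^e$. So the cokernel of $\ad e\colon\fp\cap\fu_-\to\fn\cap\fu_-$ is
dual to the part of $\fu_+^e$ where $\lambda$ is negative. This proves (i).
In case (ii), the same duality shows that $\ad e$ maps
$\fp\cap\vtheta\fp\cap\fu_\pm$ onto $\fn\cap\vtheta\fn\cap\fu_\pm$. Taking
$\vtheta$-eigenspaces gives \eqref{eq:T}. If $\psi_L$ is bounded, then
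$\lambda+\mu$ acts on $\fh$ as $h$ does, and $h\ge0$ on $\fh^e$.
\end{proof}

\section{Failure outside the mediocre range}

We now prove Theorem~\ref{thm:range}. Corollary~\ref{cor:arthur} gives
(iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume that
(ii) holds and that $Q$ is not mediocre. Good parity gives $H=\vG$.

If the support of $\cP_\pi$ misses $x$, then $\pi\notin\Pi_\psi$. By (ii)
and Proposition~\ref{prop:dual}, we then have $[J\cP_\pi:\cP_\sigma]=0$ for
all $\sigma\in\Pi_{\psi_L}$. Thus, for every $s\in Z_{H_0}(\psi)$ of finite
order, the alternating trace satisfies
\begin{equation}\label{eq:V}
 \operatorname{tr}\bigl(s,\Phi_e(J\cG)\bigr)=0
 \qquad\text{whenever the closed support of $\cG$ misses $x$.}
\end{equation}
We shall contradict \eqref{eq:V}.

\subsection{Reduction to segments}

On an irreducible $\CC^\times\times SL_2$-summand of $V$, the eigenvalues
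of $\lambda$ form a \emph{segment} $\Delta=\{p,p+1,\dots,q\}$. Its center
$(p+q)/2$ is the eigenvalue of $\zeta$. By good parity, the bilinear forms
induced on the multiplicity spaces are symmetric. Diagonalizing them,
compatibly with the $\kappa$-weight spaces, gives
\begin{equation}\label{eq:flag}
 V=W_1\oplus\dots\oplus W_l
 \quad\text{or}\quad
 V=W_1\oplus\dots\oplus W_l\oplus V_0\oplus W_l^*\oplus\dots\oplus W_1^*,
\end{equation}
in the unitary and the other cases respectively. Each $W_k$ is irreducible
under $\CC^\times\times SL_2$, and $\vtheta$ inverts the scalars on it. The
space $V_0$ is an orthogonal sum of irreducible $\psi$-stable summands of
center $0$. In the even orthogonal case no two of these are isomorphic, by
the finiteness assumption. Two of equal dimension can then be rewritten as
$W_k\oplus W_k^*$, so we may assume in that case that their dimensions are
distinct. Order \eqref{eq:flag} by decreasing $\kappa$-weight, and within
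a weight space by decreasing center.

Replace $H_0U_+$ by the smaller parabolic defined by \eqref{eq:flag}. This
composes $J$ with the analogous functor for a weakly fair parabolic of
$H_0$. By Proposition~\ref{prop:micro}, \eqref{eq:V} remains true. Since
$\fu_+$ has grown, \eqref{eq:mediocre} remains false.

Write $\Delta\prec\Delta'$ if $\min\Delta<\min\Delta'$ and
$\max\Delta<\max\Delta'$. By the Clebsch--Gordan formula, the least
eigenvalue of $\lambda$ on $\Hom(W',W)^e$ is
$\max(\min\Delta-\min\Delta',\max\Delta-\max\Delta')$. Hence there is a
\emph{bad pair}: summands $W$ before $W'$ in \eqref{eq:flag}, with
$\Delta\prec\Delta'$, such that $\fu_+$ has a nonzero component in
$\Hom(W',W)$.

\subsection{A generating polynomial}

Introduce commuting variables $\tau_{p,q}$. For $\lambda',\mu'$ in the Lie
algebra of a maximal torus $T\subset H$, put
\[
 m(\lambda',\mu')=\prod_\epsilon\tau_{\epsilon(\lambda'),-\epsilon(\mu')},
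\]
where $\epsilon$ runs over the weights of $T$ on $V$. Every $x'\in X$ can
be written as $gx$ with $\lambda'=\Ad(g)\lambda\in\Lie T$ for a
$\vtheta$-stable $T$. For $x'\in X_0$ we take $g$ and $T$ in $H_0$. Put
$m(x')=m(\lambda',\vtheta\lambda')$. This monomial records the relative
position of the filtrations of $V$ defined by $\lambda'$ and
$\vtheta\lambda'$. It is therefore well defined and $K$-invariant.

For $i<j$, let $\deg_{i,j}$ be the degree for which $\tau_{p,q}$ has
weight $1$ if $p\ge j$ and $q\le i$, and weight $0$ otherwise. The function
\[
 \deg_{i,j}m(x')=\dim(V_{\lambda'\ge j}\cap V_{\vtheta\lambda'\ge-i})
\]
is upper semicontinuous. A segment $\Delta$ with center $t$ contributes
$\prod_{p\in\Delta}\tau_{p,2t-p}$ to $m(x)$. In particular,
\begin{equation}\label{eq:degzero}
 \deg_{i,j}m(x)=0\quad\text{if no segment contains both $i$ and $j$.}
\end{equation}

Let $x'$ run over representatives of the $K_0$-orbits in $X_0$, and let
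$c(x')$ be the Euler characteristic of $\Phi_e(\CC_{K_0x'})$. Using
integration with respect to the compactly supported Euler characteristic,
put
\[
 \Theta=\sum_{x'}c(x')\int_{U_+x'}m,\qquad
 \Theta^0=\sum_{x'}c(x')\,m(x').
\]
The coefficient of a monomial $M$ in $\Theta$ is the Euler characteristic
of $\Phi_e(J\CC_{\{m=M\}})$. The next lemma is a geometric form of the
iterated Hecht--Schmid character identity; compare Herb's formulas for
discrete series characters \cite{He98}.

\begin{lemma}\label{lem:expansion}
For $x'\in X_0$, with $T$ and $\lambda'$ as above,
\[
 \int_{U_+x'}m=\sum_\Sigma\pm2^{|\Sigma|}\,
 m(\lambda',s_\Sigma\vtheta\lambda').
\]
Here $\Sigma$ runs over the sets of pairwise orthogonal roots $\gamma$ of
$T$ in $\fu_+$ with $\vtheta\gamma=-\gamma$ and $\gamma(\lambda')<0$, and
$s_\Sigma$ is the product of their reflections.
\end{lemma}

\begin{proof}
We prove the formula for any $x'\in X$, with $U_+$ replaced by any maximal
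unipotent subgroup $U_1$ normalized by $T$. The lemma follows by adding to
$\fu_+$ a positive system of $H_0$ for which $\lambda'$ is dominant. We use
induction on the number of roots $\gamma$ allowed in the statement, and
allow $H$ to be replaced by a $\vtheta$-stable Levi subgroup containing
$T$.

The integral is unchanged on passing to the fixed points of the torus
$(T^{\vtheta})^\circ$. So we may replace $H$ by the centralizer of this
torus, and assume that $\vtheta$ negates every root. If $\lambda'$ is
dominant, the orbit is a point. Otherwise choose a simple root $\gamma$
with $\gamma(\lambda')<0$. Let $U'$ be the unipotent radical of its minimal
parabolic, and let $\mathbb P\simeq\mathbb P^1$ be the orbit of $x'$ under
its $SL_2$. Then $U_1x'$ is the disjoint union of the $U'u$ with
$u\in\mathbb P\setminus\{s_\gamma x'\}$. The $\vtheta$-fixed torus $SO_2$
of this $SL_2$ has two fixed points $x_\pm$ on $\mathbb P$. Its open orbit
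contains $x'$ and $s_\gamma x'$. Hence
\[
 \int_{U_1x'}m=-\int_{U'x'}m+\int_{U'x_+}m+\int_{U'x_-}m.
\]
The first integral on the right is the one for the reflected positive
system. By induction it accounts for the sets $\Sigma$ not containing
$\gamma$.

The element $b=\gamma^\vee(\sqrt{-1})$ exchanges $U'x_+$ and $U'x_-$. We
have $\vtheta b=b\gamma^\vee(-1)$ with $\gamma^\vee(-1)\in SO_2$, so $b$
preserves $m$ on the $SO_2$-fixed loci. The last two integrals are
therefore equal. Finally, a Cayley transform in the $SL_2$ carries $x'$ to
$x_+$ and $T$ to a $\vtheta$-stable torus, on which $\vtheta$ corresponds
to $s_\gamma\vtheta$. The roots negated by $s_\gamma\vtheta$ are those
orthogonal to $\gamma$. By induction, the last two integrals account for
the sets $\Sigma$ containing $\gamma$.
\end{proof}

\begin{lemma}\label{lem:odd}
The coefficient of $m(x)$ in $\Theta$ is odd.
\end{lemma}

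\begin{proof}
Lemma~\ref{lem:expansion} gives $\Theta\equiv\Theta^0\pmod2$, and $c(x)=1$.
Any other orbit with $c(x')\ne0$ meets the normal slice at a point
$\exp(Y)x$ with $0\ne Y\in(\bar\fn\cap\vtheta\bar\fn)^{-\vtheta}$. Let
$F_\lambda,F_\mu$ be the two filtrations at $x$. The filtrations at
$\exp(Y)x$ have the relative position of $(\exp(2Y)F_\lambda,F_\mu)$. Since
$Y$ strictly lowers both gradings, $\exp(2Y)F_\lambda$ lies in the standard
transversal slice to the Schubert cell of $F_\lambda$ relative to $F_\mu$.
That slice meets the cell only in $F_\lambda$. Hence $m(x')\ne m(x)$.
\end{proof}

Let $V=V^{(1)}\oplus V^{(2)}$ be the eigenspace decomposition of an element
$s\in Z_{H_0}(\psi)$ with $s^2=1$. Then $(H^s)^\circ=H^{(1)}\times H^{(2)}$
is a product of classical groups. All our data restrict to each factor,
and give functions $m_k$ and polynomials $\Theta_k$.

\begin{lemma}\label{lem:degree}
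For all $i<j$, one has $\deg_{i,j}\Theta_1\le\deg_{i,j}m_1(x)$.
\end{lemma}

\begin{proof}
By the Lefschetz formula, the trace of $s$ on $\Phi_e(J\CC_{\{m=M\}})$ is
the Euler characteristic obtained by replacing the slice, the link
$f^{-1}(\delta)$ and the fibers of $r$ by their $s$-fixed loci; compare
\cite[Theorem~25.8]{ABV92}. These loci are the corresponding objects for
$H^{(1)}\times H^{(2)}$, and $m=m_1m_2$ on them. By Thom--Sebastiani, the
trace is the coefficient of $M$ in $\Theta_1\Theta_2$. If
$\deg_{i,j}M>\deg_{i,j}m(x)$, then the closure of $\{m=M\}$ misses $x$, and
the trace vanishes by \eqref{eq:V}. Therefore
\[
 \deg_{i,j}\Theta_1+\deg_{i,j}\Theta_2
 \le\deg_{i,j}m_1(x)+\deg_{i,j}m_2(x).
\]
Lemma~\ref{lem:odd} for $H^{(2)}$ gives $\Theta_2\ne0$ and
$\deg_{i,j}\Theta_2\ge\deg_{i,j}m_2(x)$.
\end{proof}

Any sum of summands of \eqref{eq:flag} may serve as $V^{(1)}$, provided
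that it is closed under $W_k\leftrightarrow W_k^*$ and, in the even
orthogonal case, has even dimension. It remains to choose one that violates
Lemma~\ref{lem:degree}.

\subsection{Two forbidden configurations}

Suppose that $V^{(1)}$ contains at most one summand of $V_0$. Then $e$ is
principal in $H_0^{(1)}$, and $\lambda$ is regular for this group. The
corresponding packet consists of one-dimensional representations
\cite[Theorem~27.18]{ABV92}. Up to sign, the $c(x')$ are the coefficients
of the stable standard characters in such a representation of the
quasi-split form. By Zuckerman's character formula, in the form given in
\cite[Section~8]{AJ87}, the nonzero $c(x')$ equal $\pm1$. There is exactly
one for each involution $w$ in the Weyl group of $H_0^{(1)}$, including
$w=1$, and $\vtheta$ acts on its torus by $-w$.
Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:principal}
 \Theta_1=\sum_{w,\Sigma}\pm2^{|\Sigma|}
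 \prod_\epsilon\tau_{\epsilon(\lambda),\,\epsilon(s_\Sigma w\lambda)}.
\end{equation}
Here $\Sigma$ is an orthogonal set of $w$-fixed roots of $\fu_+^{(1)}$ that
are negative on $\lambda$.

Write $w$ as a product of reflections in orthogonal roots of $H_0^{(1)}$,
and adjoin these roots to $\Sigma$. We obtain an orthogonal set $\Omega$ of
roots, none of which vanishes on $\lambda$. It splits into blocks involving
disjoint sets of coordinates. With $p=\epsilon(\lambda)$ and
$q=\epsilon'(\lambda)$, the possible blocks and their contributions are
\[
 \begin{array}{ll}
 \{\epsilon-\epsilon'\}:&\tau_{p,q}\tau_{q,p},\ \text{ times }
   \tau_{-p,-q}\tau_{-q,-p}\text{ outside the unitary case};\\
 \{\epsilon\}\text{ or }\{2\epsilon\}:&\tau_{p,-p}\tau_{-p,p};\\
 \{\epsilon+\epsilon',\epsilon-\epsilon'\}:&
   \tau_{p,-p}\tau_{-p,p}\tau_{q,-q}\tau_{-q,q},\quad|p|\ne|q|.
 \end{array}
\]
The remaining coordinates contribute diagonal variables $\tau_{p,p}$, and
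every block contributes an off-diagonal one. We deduce that neither of the
following configurations can occur on $V^{(1)}$.

\begin{enumerate}[label=(\Alph*)]
\item \emph{For some $i<j$, no segment contains both $i$ and $j$, and
exactly one root $\gamma=\epsilon-\epsilon'$ of
$\fh_0^{(1)}\oplus\fu_+^{(1)}$ has
$(\epsilon(\lambda),\epsilon'(\lambda))=(i,j)$. Outside the unitary case,
if $i=-j$, then $H^{(1)}$ is even orthogonal and $\lambda$ has at most one
zero coordinate.}

The root $\gamma$ lies in $\fu_+^{(1)}$. By the list, the monomial of
$\Omega=\{\gamma\}$ arises from no other term of \eqref{eq:principal}. The
condition for $i=-j$ excludes a product of two blocks of the other kinds.
So this monomial has coefficient $\pm2$, and its $\deg_{i,j}$ is positive.
This contradicts Lemma~\ref{lem:degree} and \eqref{eq:degzero}.

\item \emph{The largest eigenvalue $j>0$ is simple, and $-j$ occurs on a
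weight $\epsilon$ of the first summand $W_k$. Either $H^{(1)}$ is
symplectic or odd orthogonal and $\lambda$ has no zero coordinate, or
$H^{(1)}$ is even orthogonal and $\lambda$ has exactly one zero coordinate
$\epsilon_0$.}

Exactly one term of \eqref{eq:principal} has off-diagonal part
$\tau_{j,-j}\tau_{-j,j}$. It comes from $\Omega=\{2\epsilon\}$,
$\{\epsilon\}$ or $\{\epsilon\pm\epsilon_0\}$ respectively; all these roots
lie in $\fh_0^{(1)}\oplus\fu_+^{(1)}$. Thus $\deg_{-j,j}\Theta_1>0$. But $j$
occurs only in $W_k^*$ and $-j$ only in $W_k$. This again contradicts
Lemma~\ref{lem:degree} and \eqref{eq:degzero}.
\end{enumerate}

\subsection{Choice of the summands}

In the unitary case, let $(W,W')$ be a bad pair. Then $V^{(1)}=W\oplus W'$
satisfies (A) with $i=\min\Delta$ and $j=\max\Delta'$. From now on $H$ is
orthogonal or symplectic.

\emph{Step 1.} Suppose that some $W_k$ has negative center, and that $H$
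is symplectic or $\dim W_k\ge2$. Let $\Delta$ be its segment. Take
$V^{(1)}=W_k\oplus W_k^*$ and $j=-\min\Delta$. If $H$ is symplectic or
$0\in\Delta$, then (B) holds. Otherwise $\Delta$ consists of negative
integers, and (A) holds with $i=1-j$. We may therefore assume:
\begin{equation}\label{eq:lines}
 \text{if $W_k$ has negative center, then $\dim W_k=1$ and $H$ is
 orthogonal.}
\end{equation}
Now $(W_k,W_k^*)$ is never a bad pair, since $\bigwedge^2$ of a line is
zero. After dualizing if necessary, a bad pair has $W=W_k$, and $W'$ is
either $W_{k'}$ or $W_{k'}^*$ with $k'>k$, or a summand of $V_0$.

\emph{Step 2.} Suppose that $W'$ is $W_{k'}$ or $W_{k'}^*$. Replacing it by
the one of these whose center $t'$ is nonnegative preserves
$\Delta\prec\Delta'$. Take $V^{(1)}=W\oplus W'\oplus W'^*\oplus W^*$. If
$t'=0$, then $W$ has negative center. By \eqref{eq:lines}, $H$ is
orthogonal, $0\in\Delta'$, and $\Delta=\{-j\}$ with $j>\max\Delta'$. So (B)
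holds.

If $t'>0$, put $i=\min\Delta$ and $j=\max\Delta'$. Then $j$ occurs in
neither $W$ nor $W'^*$. If it occurs in $W^*$, then $W$ has negative
center, so $\Delta=\{-j\}$ and $H$ is orthogonal. In that case $i=-j$, the
eigenvalue $j$ has multiplicity two, and (A) holds. Otherwise $i\ne-j$, and
$j$ occurs only in $W'$, which does not contain $i$. The only summand other
than $W$ that can precede $W'$ is $W'^*$, and if it does, its segment is
$\{-j\}$ by \eqref{eq:lines}. Again (A) holds.

\emph{Step 3.} Suppose that $W'\subset V_0$, with segment $[-\beta,\beta]$.
By \eqref{eq:lines}, $H$ is orthogonal and $\Delta=\{-a\}$ with $a>\beta$.
If $\dim V$ is odd, then $V^{(1)}=W\oplus W'\oplus W^*$ satisfies (B).

If $\dim V$ is even, then $V_0$ has another summand $W''$, with segment
$[-\beta',\beta']$ and $\beta'\ne\beta$. After exchanging the two if
necessary, $\beta<\beta'$ and still $a>\beta$. Take
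$V^{(1)}=W\oplus W'\oplus W''\oplus W^*$ and $j=\min(a,\beta')$. Then $j$
is a simple eigenvalue on $W'\oplus W''$. Among the monomials whose first
indices are the eigenvalues of $\lambda$ on $V^{(1)}$, let $M_0$ be the one
with off-diagonal part $\prod_{j<p\le\beta'}\tau_{p,-p}\tau_{-p,p}$.

The coefficient of $M_0$ in $\Theta_1^0$ is odd. To see this, use the
isometry that is $-1$ on $W'$ and $1$ on its complement. It acts on the
slice and the link, and it preserves $m_1$. Passing to fixed points
preserves Euler characteristics modulo $2$. So $\Theta_1^0$ is congruent to
$\tau_{a,a}\tau_{-a,-a}$ times the product of the polynomials $\Theta^0$
for $SO(W')$ and $SO(W'')$. These are given by the terms of
\eqref{eq:principal} with $\Sigma=\emptyset$, and $M_0$ occurs in the
product with coefficient $\pm1$.

Obtain $M$ from $M_0$ by the replacement
\[
 \tau_{a,a}\tau_{-a,-a}\tau_{j,j}\tau_{-j,-j}\ \longmapsto\
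 \tau_{-a,j}\tau_{j,-a}\tau_{a,-j}\tau_{-j,a}.
\]
We compute the coefficient of $M$ in $\Theta_1$ modulo $4$ from
Lemma~\ref{lem:expansion}. Terms with $\Sigma=\emptyset$ are divisible by
$\tau_{a,a}$, and $M$ is not. The roots of $\fu_+^{(1)}$ are
$\epsilon-\epsilon'$, where $\epsilon$ is the weight of $W$ and $\epsilon'$
is a weight of $W'\oplus W''$. The term $\Sigma=\{\epsilon-\epsilon'\}$ for
the point $x'$ gives $M$ exactly when $\epsilon'(\lambda')=j$ and
$m_1(x')=M_0$. For each such $x'$ there is just one $\epsilon'$, and
$\vtheta$ negates it because $j$ is simple and occurs diagonally in $M_0$.
All other terms are divisible by $4$. So the coefficient of $M$ is $2$
modulo $4$. On the other hand,
\[
 \deg_{-a,j}m_1(x)=\max(0,\beta'-a+1),\qquad
 \deg_{-a,j}M=\max(0,\beta'-a+1)+1.
\]
This contradicts Lemma~\ref{lem:degree} and completes the proof of
Theorem~\ref{thm:range}.\qed

\section{Examples}\label{sec:examples}

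\subsection{A parameter not of Arthur type}
Take the inner classes of $U(2)\times U(3)\subset U(5)$. Let $\varphi_L$ be
the parameter of the finite-dimensional representation of the quasi-split
form of $L$ with infinitesimal character $(1,-1;1,0,-1)$. Choose
eigenbases $u_{\pm1}$ and $v_0,v_{\pm1}$, and let $\xi$ act by
$u_{-1}\mapsto u_1$ and $v_{-1}\mapsto v_0\mapsto v_1$. The space
$\fn\cap\fu_-$ is spanned by the maps $u_{-1}\mapsto v_0$ and
$u_{-1}\mapsto v_1$. These are the brackets of $\xi$ with
$u_{-1}\mapsto v_{-1}$ and $u_{-1}\mapsto v_0$. So Theorem~\ref{thm:main}
applies, although $\lambda$ is not in the good range. The real exponents
$1,1,0,-1,-1$ of $\varphi$ are not the eigenvalues of $\frac12h$ on any
$SL_2$-module, so $\varphi$ is not of Arthur type.

\subsection{The assumption for even orthogonal groups}
Let $L$ be a Cartan subgroup of $SO(3,1)$. Let $\psi$ be tempered of good
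parity, with $\lambda=(t,0)$ and $t>0$. All roots are complex, so the
inductions from the two opposite $\theta$-stable Borel subgroups agree up
to sign. The support equality holds for both, while only one is mediocre.
Here $Z_{\vL}(\psi_L)$ contains $SO_2(\CC)$.

\subsection{The supports need not be disjoint}
Let $G=\operatorname{Spin}(2n+1)$ with $n\ge3$. Let $\psi$ be the image in
$PSp_{2n}$ of the irreducible symplectic parameter whose two segments have
length $n$ and centers $\pm(n-2)/2$. Its Jordan decomposition has $M_1=G$
and $\mathfrak m_2=\mathfrak{gl}_n$, and $\Pi_{\psi_2}$ consists of
characters. On $\operatorname{Spin}(2n,1)$, the vectors $(1,\dots,1,\pm1)$
define two $\theta$-stable parabolics $\fq_\pm$ that are not conjugate
under the maximal compact subgroup. They give distinct
$\sigma_\pm\in\Pi_{\psi_2}$, and up to sign $R\sigma_\pm$ is
$A_{\fq_\pm}(\lambda_\pm)$ with $\lambda_\pm=-(1,\dots,1,\pm1)$. This
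weight is minus the sum of the noncompact roots in the nilradical. By
Blattner's formula, both modules restrict to $\operatorname{Spin}(2n)$ as
the sum of the spherical harmonics of all degrees. Both therefore contain
the unique spherical irreducible $\pi$ with their infinitesimal character.
Thus even the union in \eqref{eq:yang} need not be disjoint, and by
\eqref{eq:mult} the representation $\chi_\psi(\pi)$ is reducible.

\end{document}
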